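\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge\bf Exact non-Abelian monopole-vortex complexes}

\vskip 1cm
{\bf Abstract}
\end{center}

We study the vortices that end on smooth monopoles in ${\cal N}=2$ $SU(N+1)$
gauge theory with $N$ flavors of mass $m$ and an adjoint mass $\mu$. These
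complexes have so far been treated as non-BPS objects, numerically or in
limits. We show that, when the monopoles are held in place by fixing the center
of their magnetic charge, the energy of the full theory has a Bogomol'nyi
completion for all $g,m,\mu>0$. The monopole mass is then exactly
$M=4\pi(N+1)m/g^2$ and the confining force is exactly $T=4\pi(N+1)\mu m$. We
prove that the first-order equations have solutions for every number $k$ of
monopoles, and we classify them, with no Ansatz: they correspond one-to-one to
the based rational maps $\C P^1\to\C P^N$ of degree $k$. A single complex at a
fixed position has internal moduli space exactly $S^{2N-1}$, the unit sphere of
the fundamental representation of $SU(N)_{C+F}$, Hopf-fibered over the vortex
moduli $\C P^{N-1}$. We also determine which composite vortices can end on
monopoles, and we prove a linear confinement law for complexes of finite length.

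\section{Introduction}

Non-Abelian vortices \cite{HT,ABEKY} give a semiclassical handle on non-Abelian
monopoles, because under a symmetry breaking
\begin{equation}
SU(N+1)\stackrel{v_1}{\longrightarrow}U(N)
\stackrel{v_2}{\longrightarrow}\one
\label{breaking}
\end{equation}
the vortices of the second step end on the monopoles of the first
\cite{ABEK,Duality}. Cipriani, Dorigoni, Gudnason, Konishi and Michelini
\cite{CDGKM} studied the resulting complex in softly broken ${\cal N}=2$ SQCD.
For $v_1\gg v_2$, with the monopoles held fixed, they computed one
monopole-vortex-antimonopole configuration numerically within an $SU(2)$ Ansatz.
They showed that the color-flavor symmetry gives it $\C P^{N-1}$ zero modes, and
argued that the monopole transforms in the fundamental representation of $SU(N)$.

Further progress has been limited by the absence of first-order equations.
Chatterjee and Konishi \cite{CK} obtained the $\C P^{N-1}$ worldstrip action for
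point monopoles and a vortex of zero width. Nitta and Vinci \cite{NV} and
Cipriani and Fujimori \cite{CF} changed the model to a $U(N)$ theory with a
Fayet--Iliopoulos term. There the monopole is BPS \cite{Tong}, but it joins two
vortices and does not terminate one. In that model, \cite{NV} matched the moduli
with rational maps in special cases and conjectured a general correspondence,
and \cite{CF} found the Hopf fibration $S^3\to\C P^1$ of phase and orientation.
The strings of (\ref{breaking}) continue to be studied as non-BPS objects in
recent work on their decay \cite{Decay}.

In this paper we return to the Lagrangian of \cite{CDGKM}. Some force must hold
the monopole against the pull of the vortex. We supply it by constraining a
gauge-invariant quantity, the first moment of the magnetic charge density. The
Lagrange multiplier term turns out to be exactly what is missing from a
Bogomol'nyi completion. This allows us to prove existence, to find the energy
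and to determine the complete moduli space, for every $N$ and every charge and
without assuming $v_1\gg v_2$.

The methods of proof have well-known sources. We use the moduli matrix formalism
\cite{INOS}, the scattering construction of rational maps for ordinary monopoles
\cite{Scattering,Jarvis}, and the technique of solving Dirichlet problems for a
Hermitian metric on an exhausting sequence of domains \cite{Donaldson,Jarvis}.
The equation to be solved here differs from those treated in these works, and we
prove the estimates that we need.

The paper is organized as follows. Sec.~2 introduces the constraint and derives
the first-order equations. In Sec.~3 we construct and classify their solutions,
and then discuss finite complexes and zero modes. Sec.~4 contains our
conclusions. The elliptic estimates and the vortex solution are given in two
appendices.

\section{The model}

The theory is ${\cal N}=2$ $SU(N+1)$ gauge theory with $N\ge1$ flavors, gauge
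coupling $g$ and superpotential
$\mu\Tr\phi^2+\sqrt2\,\tilde Q\phi Q+m\tilde QQ$. We take $m,\mu>0$ and set
\[
\sqrt2\,\phi=-(\Phi+i\Phi')\ ,\qquad
q=\tfrac g2(Q+\tilde Q^\dag)\ ,\qquad
p=\tfrac g2(Q-\tilde Q^\dag)\ ,\qquad \kappa=g^2\mu\ .
\]
Here $\Phi,\Phi'$ are Hermitian and $q,p$ are $(N+1)\times N$ matrices. Our
conventions are $\D_i=\p_i-iA_i$, $B_i=\frac12\epsilon_{ijk}F_{jk}$,
$|X|^2=\Tr X^\dag X$, and $(X)_0$ is the traceless part of $X$. The static energy
density $\E$ is given by\footnote{The $D$-term is normalized as ${\cal N}=2$
supersymmetry requires, so that its cross term with $[\Phi,\Phi']$ cancels the
one in the $F$-terms. It vanishes for $p=\Phi'=0$, which is the sector used in
\cite{CDGKM}. We keep all the fields.}
\begin{align}
g^2\E&=|B_i|^2+|\D_i\Phi|^2+|Y|^2+2|\D_iq|^2+2|(\Phi-m)q|^2
 +2|\D_ip|^2+2|(\Phi-m)p|^2+W\ ,\label{energy}\\
Y&=(qq^\dag-pp^\dag)_0-\kappa\Phi\ ,\nonumber\\
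W&=|\D_i\Phi'|^2+|[\Phi,\Phi']|^2+2|\Phi'q|^2+2|\Phi'p|^2
 +|(qp^\dag+pq^\dag)_0|^2+|(pq^\dag-qp^\dag)_0-i\kappa\Phi'|^2\ .\nonumber
\end{align}
The color-flavor locked vacuum has $p=\Phi'=0$ and
\[
\Phi=\Phi_0=m\,\diag(\one_N,-N)\ ,\qquad
q=v\begin{pmatrix}\one_N\\0\end{pmatrix}\ ,\qquad
v^2=(N+1)\kappa m=g^2v_2^2\ .
\]
We call the first $N$ color directions light and the last one heavy. The gauge
orbit of $\Phi_0$ is denoted by $\Orb$.

\subsection{The monopole position}

Write $w=x^1+ix^2$ and $z=x^3$, and let $\Gamma$ be the half-line $w=0$,
$z\ge0$, along which the vortex will lie. A smooth configuration is
\emph{admissible} if, for some $C,\delta>0$,
\begin{equation}
\E\le Ce^{-\delta\dist(x,\Gamma)}\ ,\qquad
|\D\Phi|+\dist(\Phi,\Orb)+|(\Phi-m)q|+|p|+|\Phi'|\le Ce^{-\delta|x|}\ .
\label{adm}
\end{equation}
It is \emph{localized} if moreover $\E\le Ce^{-\delta|x|}$. Throughout, the
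positive constants $C,\delta$ may change from line to line. The bound on $Y$
shows that $q$ is bounded. The vacuum conditions show that
$q^\dag q\to v^2\one_N$ far from $\Gamma$.

The gauge-invariant magnetic field and magnetic charge density are
\[
b_i=\frac{\Tr\Phi B_i}{2\pi(N+1)m}\ ,\qquad
\rho=\p_ib_i=\frac{\Tr B_i\D_i\Phi}{2\pi(N+1)m}\ ,
\]
normalized so that a minimal monopole has unit charge. For an admissible
configuration $\rho$ decays exponentially in all directions. We define the charge
$k$ and, for $k\neq0$, the center $Z$ by
\[
k=\int\rho\,d^3x\ ,\qquad kZ=\int z\rho\,d^3x\ .
\]
\emph{Fixing the monopole position will mean fixing $Z$.} The flux of $b$ through
a horizontal plane equals the charge below it, so as $\Lambda\to\infty$
\begin{equation}
\int_{z<\Lambda}b_3\,d^3x=\int_{z<\Lambda}(\Lambda-z)\rho\,d^3x
=k(\Lambda-Z)+o(1)\ .
\label{moment}
\end{equation}

\subsection{The Bogomol'nyi completion}

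With $a,b=1,2$, consider the sum of squares
\begin{align*}
S={}&|B_a-\D_a\Phi|^2+|B_3-\D_3\Phi+Y|^2
 +2|(\D_1+i\D_2)q|^2+2|(\D_3-\Phi+m)q|^2\\
&+2|(\D_1-i\D_2)p|^2+2|(\D_3+\Phi-m)p|^2+W\ .
\end{align*}
It can be expanded by means of
\begin{align*}
|(\D_1\pm i\D_2)\chi|^2&=|\D_a\chi|^2\mp\Tr\chi^\dag B_3\chi
 \mp\epsilon_{ab}\,\p_a\,{\rm Im}\Tr\chi^\dag\D_b\chi\ ,\\
|(\D_3\mp(\Phi-m))\chi|^2&=|\D_3\chi|^2+|(\Phi-m)\chi|^2
 \pm\Tr\chi^\dag(\D_3\Phi)\chi\mp\p_3\Tr\chi^\dag(\Phi-m)\chi\ ,\\
2\Tr Y(B_3-\D_3\Phi)&=2\Tr(qq^\dag-pp^\dag)(B_3-\D_3\Phi)
 -2\kappa\Tr\Phi B_3+\kappa\,\p_3\Tr\Phi^2\ ,
\end{align*}
with the upper signs for $\chi=q$ and the lower signs for $\chi=p$. The couplings
of the squarks to $B_3-\D_3\Phi$ cancel, and we obtain the identity
\begin{equation}
\E=\frac{S}{g^2}+M\rho+Tb_3+\frac{\p_iJ_i}{g^2}\ ,\qquad
M=\frac{4\pi(N+1)m}{g^2}\ ,\qquad T=\kappa M=4\pi(N+1)\mu m\ ,
\label{identity}
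\end{equation}
where
\[
J_a=2\epsilon_{ab}\,{\rm Im}\Tr(q^\dag\D_bq-p^\dag\D_bp)\ ,\qquad
J_3=2\Tr[q^\dag(\Phi-m)q-p^\dag(\Phi-m)p]-\kappa\Tr(\Phi^2-\Phi_0^2)\ .
\]
The term $Tb_3$ is not a divergence, which is why the unconstrained theory has
no Bogomol'nyi bound of the usual kind. By (\ref{moment}), however, its integral
is the quantity that we hold fixed.

\begin{theorem}\label{bound}
Every admissible configuration with $k\ne0$ satisfies
\begin{equation}
\lim_{\Lambda\to\infty}\Big(\int_{z<\Lambda}\E\,d^3x-kT(\Lambda-Z)\Big)\ \ge\ kM\ .
\label{ineq}
\end{equation}
Equality holds if and only if $p=\Phi'=0$ and
\begin{equation}
B_a=\D_a\Phi\ ,\quad B_3=\D_3\Phi+\kappa\Phi-(qq^\dag)_0\ ,\quad
(\D_1+i\D_2)q=0\ ,\quad \D_3q=(\Phi-m)q\ .
\label{bps}
\end{equation}
\end{theorem}

\begin{proof}
Integrate (\ref{identity}) over $z<\Lambda$. The flux of $J$ tends to zero by
(\ref{adm}), so the limit in (\ref{ineq}) equals $kM+g^{-2}\int S$. Suppose that
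$S=0$. Then $\Phi'$ is covariantly constant and decays, so $\Phi'=0$. Next $W=0$
gives $(pq^\dag)_0=0$, and hence $pq^\dag=0$, because its rank is at most $N$.
Finally, $q$ has rank $N$ as $z\to-\infty$ and obeys a linear equation in $z$.
It therefore has rank $N$ everywhere, and $p=0$. The remaining squares give
(\ref{bps}). The converse is immediate.
\end{proof}

\subsection*{Remarks}
\begin{description}
\item[(i)] A solution of (\ref{bps}) minimizes $\int(\E-Tb_3)$ under all
compactly supported changes of all the fields. It thus solves the second-order
equations of the constrained problem, with Lagrange multiplier $T$. This
functional is the analogue of the Gibbs free energy of a superconductor in an
external magnetic field.
\item[(ii)] Eqs.~(\ref{bps}) resemble those of Tong \cite{Tong}, with the field
$\kappa\Phi$ in place of a constant Fayet--Iliopoulos term. This replacement is
what allows the vortex to end. For $q=0$ they have the form of the Janus monopole
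equations of \cite{Janus} with an exponential coupling profile. In our problem
the coupling is constant.
\item[(iii)] The multiplier also acts on the vortex core, where it cancels the
force that displaces $\Phi$ from $\Phi_0$. Our asymptotic vortex is therefore not
the free non-BPS vortex of \cite{AEV}, although the two have the same limit as
$\kappa/m\to0$ at fixed $v$. The free vortex is lighter. This is consistent with
(\ref{identity}), which bounds the tension by $T$ times the flux of $b$.
\end{description}

\section{Monopole-vortex complex}

\subsection{Generalities}

Let $\Rat_k$ be the set of column vectors
\[
R(w)=\frac{P(w)}{P_0(w)}\ ,\qquad P=(P_1,\dots,P_N)^T\ ,
\]
where $P_0$ is a monic polynomial of degree $k$, the $P_i$ are polynomials of
degree less than $k$, and $P_0,\dots,P_N$ have no common zero. This is the space
of based rational maps $\C P^1\to\C P^N$ of degree $k$, an open subset of
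$\C^{k(N+1)}$. The single point $R=0$ of $\Rat_0$ will label the vacuum.

For the classification we impose boundary conditions weaker than (\ref{adm}),
with no rate of decay:
\begin{equation}
\begin{aligned}
&\dist(\Phi,\Orb)\to0\ ,\quad\D\Phi\to0 &&\text{as }|x|\to\infty\ ,\\
&q^\dag q\to v^2\one_N\ ,\quad(\Phi-m)q\to0 &&\text{as }\dist(x,\Gamma)\to\infty\ .
\end{aligned}
\label{bc}
\end{equation}

\begin{theorem}\label{main}
Let $N\ge1$ and $g,m,\mu>0$. The smooth solutions of (\ref{bps}) and (\ref{bc}),
modulo all gauge transformations, are in one-to-one correspondence with
$\bigsqcup_{k\ge0}\Rat_k$. The solution labeled by $R\in\Rat_k$ is admissible and
has charge $k$. In a suitable gauge it differs on $z\ge1$ from a $z$-independent
$k$-vortex by $O(e^{-\delta|x|})$, together with all covariant derivatives.
\end{theorem}

In particular, the constrained minimum of Theorem~\ref{bound} is attained for
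every integer $k\ge1$ and, by translation, for every $Z$. We prove
Theorem~\ref{main} in Secs.~\ref{construction} and \ref{complete}.

The equations $B_a=\D_a\Phi$ say that $\D_{\bar w}=\frac12(\D_1+i\D_2)$ commutes
with $\D_3-\Phi$. We call a frame of the color bundle \emph{holomorphic} if it is
unimodular and is annihilated by both operators. In such a frame the squark
equations give $q=e^{-mz}q_0(w)$ with $q_0$ holomorphic. The remaining fields are
determined by the Gram matrix $H=H^\dag>0$ of the frame, which has $\det H=1$:
\[
\D_w=\p_w+H^{-1}\p_wH\ ,\qquad \Phi=\tfrac12H^{-1}\p_zH\ ,\qquad
\D_3=\p_z+\Phi\ ,\qquad B_3=-2\p_{\bar w}(H^{-1}\p_wH)\ .
\]
Conversely, any $q_0$ and $H$ define fields that satisfy all of (\ref{bps})
except the equation for $B_3$. That equation becomes the master equation
\begin{equation}
\M(H)\equiv4\p_{\bar w}(H^{-1}\p_wH)+(\p_z+\kappa)(H^{-1}\p_zH)
-2(qq^\dag H)_0=0\ .
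\label{master}
\end{equation}
The vacuum corresponds to
\[
q_0=\begin{pmatrix}\one_N\\0\end{pmatrix}\ ,\qquad
H_{\rm vac}=\diag\big(v^2e^{2mz}\one_N\,,\ v^{-2N}e^{-2Nmz}\big)\ .
\]

We need three facts, which are proved in the appendices. Set
$\Lop=\Delta+\kappa\p_z$. For two unimodular metrics $H,K$, let
$s=\log(K^{-1}H)$ and $\sigma=(\Tr s^2)^{1/2}$. This $\sigma$ is the geodesic
distance between $H$ and $K$ in $SL(N+1,\C)/SU(N+1)$, and does not depend on the
frame. We write $|\M(K)|^2=\Tr\M(K)^2$.

\begin{lemma}\label{compare}
Let $\M(H)=0$. Wherever $\sigma>0$ we have $\Lop\sigma\ge-|\M(K)|$. If in
addition $q^\dag Kq=v^2\one_N$, then
$\Lop\sigma\ge2\kappa m\,e^{-\sigma}\sigma-|\M(K)|$. If $\M(K)=0$ as well, then
$\Lop\sigma^2\ge0$ everywhere.
\end{lemma}

\begin{lemma}\label{dirichlet}
On a ball, (\ref{master}) has a smooth solution for any smooth positive
unimodular boundary values. Bounds on $H^{\pm1}$ and $q$ in a ball imply bounds
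on all derivatives of a solution in any smaller ball.
\end{lemma}

\begin{lemma}\label{vortex}
Let $G(w)$ be an $N\times N$ polynomial matrix with $\det G$ monic of degree $k$.
There is a smooth positive matrix $h(w,\bar w)$ such that
\[
q_0=\begin{pmatrix}G\\0\end{pmatrix}\ ,\qquad
H_G=\diag\big(e^{2mz}h\,,\ e^{-2Nmz}/\det h\big)
\]
solves (\ref{master}). The matrix $u=G^\dag hG/v^2$ tends to $\one_N$
exponentially as $|w|\to\infty$, with all derivatives. In an orthonormal frame
this solution is $z$-independent, with $A_3=0$, $\Phi=\Phi_0$ and
$\int b_3\,d^2x=k$.
\end{lemma}

Lemma~\ref{vortex} describes the usual non-Abelian vortex with moduli matrix $G$
\cite{INOS}. Existence theorems for such vortices are known \cite{VW}. We include
a short proof because we need the decay estimate.

\subsection{Construction of the solutions}\label{construction}

Given $R\in\Rat_k$, start from a holomorphic frame $e=(e_1,\dots,e_{N+1})$ in
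which $q_0=\binom{\one_N}{0}$, and put $\ell=\binom{P}{P_0}$. The entries of
$\ell$ have no common zero. By Euclid's algorithm, $\ell$ is the last column of a
polynomial matrix $\gamma(w)$ of determinant one. Define $G$ and a row vector $c$
by
\begin{equation}
\gamma^{-1}\begin{pmatrix}\one_N\\0\end{pmatrix}=\begin{pmatrix}G\\c\end{pmatrix}\ .
\label{defG}
\end{equation}
Jacobi's formula for complementary minors gives
$\det G=\gamma_{N+1,N+1}=P_0$.

\paragraph{An approximate solution.}
Let $\vartheta(w)$ be a smooth cutoff which vanishes on a disc containing the
zeros of $P_0$ and equals one for $|w|\ge r_1$. Introduce the smooth unimodular
frames
\[
f_-=\begin{pmatrix}\one_N&\vartheta R\\0&1\end{pmatrix}\ ,\qquad
f_+=\gamma\begin{pmatrix}\one_N&0\\\vartheta\,cG^{-1}&1\end{pmatrix}\ .
\]
Let $K_-$ be the metric with Gram matrix $H_{\rm vac}$ in the frame $f_-$, and
$K_+$ the metric with Gram matrix $H_G$ in the frame $f_+$.

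In the frame $f_-$ we still have $q_0=\binom{\one_N}{0}$, while $\D_{\bar w}$
acquires the upper right block $(\p_{\bar w}\vartheta)R$. Measured with $K_-$,
this block is $O(e^{(N+1)mz})$. In the frame $f_+$ we have
$q_0=\binom{G}{(1-\vartheta)c}$, and $\D_{\bar w}$ acquires the lower left block
$(\p_{\bar w}\vartheta)cG^{-1}$. Measured with $K_+$, this block and the heavy
component of $q$ are $O(e^{-(N+1)mz})$. All these corrections are supported in
$|w|\le r_1$, and their derivatives obey the same bounds. Thus $K_-$ approaches
the vacuum exponentially as $z\to-\infty$, and $K_+$ approaches the vortex $G$
exponentially as $z\to+\infty$.

For $|w|\ge r_1$ the frame $f_-=(e_1,\dots,e_N,\ell/P_0)$ is holomorphic, and
$f_+=f_-\diag(G^{-1},P_0)$. In the frame $f_-$ we then have
\[
K_-=H_{\rm vac}\ ,\qquad K_+=H_{\rm vac}\diag(u,1/\det u)\ ,
\]
so the two metrics agree up to $O(e^{-\delta|w|})$, uniformly in $z$. Choose a
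smooth $\tau(z)$ equal to $0$ for $z\le-1$ and to $1$ for $z\ge1$, and put
$K=K_-\exp[\tau\log(K_-^{-1}K_+)]$. It follows that
\begin{equation}
|\M(K)|\le Ce^{-\delta|x|}\ .
\label{error}
\end{equation}
Moreover, on every unit ball there is a holomorphic frame in which $K^{\pm1}$ and
$q$ are bounded with all derivatives, uniformly in the ball. Take $e$ near the
negative $z$ axis, $\gamma$ near the positive one and $f_-$ elsewhere, and
multiply by $\diag(e^{-mz_*}\one_N,e^{Nmz_*})$, where $z_*$ is the height of the
center of the ball.

\paragraph{The exact solution.}
By Lemma~\ref{dirichlet}, let $H_n$ solve (\ref{master}) in $|x|<n$ with $H_n=K$
on the boundary, and let $\sigma_n$ be its distance from $K$. Put
$r=(1+|x|^2)^{1/2}$ and $\psi=r+z$. Then
\[
0<\psi\le2r\ ,\qquad|\nabla\psi|^2\le2\p_z\psi\ ,\qquad\Delta\psi\ge2/r\ .
\]
For $0<\alpha\le\kappa/2$ it follows that
\[
\Lop e^{-\alpha\psi}
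=\big(\alpha^2|\nabla\psi|^2-\alpha\kappa\,\p_z\psi-\alpha\Delta\psi\big)e^{-\alpha\psi}
\le-\frac{2\alpha}{r}\,e^{-2\alpha r}\ .
\]
Take also $2\alpha<\delta$. By (\ref{error}) and Lemma~\ref{compare}, for large
$C_1$ the function $\sigma_n-C_1e^{-\alpha\psi}$ has no positive interior
maximum. Hence $\sigma_n\le C_1e^{-\alpha\psi}$ for all $n$. This gives
$\sigma_n\le C_1$ everywhere, and $\sigma_n\le Ce^{-\alpha r}$ for $z\ge-1$.

For $z\le-1$ we have $q^\dag Kq=v^2\one_N$. There Lemma~\ref{compare} gives
$(\Lop-c_1)\sigma_n\ge-Ce^{-\delta|x|}$ with $c_1=2\kappa me^{-C_1}$. Choose
$0<\beta\le\alpha$ with $\beta^2+\kappa\beta\le c_1/2$, so that
$(\Lop-c_1)e^{-\beta r}\le-\frac12c_1e^{-\beta r}$. The maximum principle on
$\{z<-1,\ |x|<n\}$ then completes the estimate
\[
\sigma_n\le C_2\,e^{-\beta r}\qquad\text{on }|x|\le n\ ,
\]
with $C_2$ independent of $n$.

By Lemma~\ref{dirichlet}, a subsequence of the $H_n$ converges smoothly on
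compact sets to a solution $H$ on $\mathbb R^3$. In the frames described after
(\ref{error}), all derivatives of $H$ are uniformly bounded and
$H-K=O(e^{-\beta r})$. By interpolation, each derivative of $H-K$ also decays
exponentially. The fields of $H$ therefore differ from those of $K$ by
$O(e^{-\delta|x|})$. They are admissible and converge to the vortex $G$ as
stated. Their charge is the flux of that vortex, which is $k$.

\subsection{Completeness and uniqueness}\label{complete}

Now let $(A,\Phi,q)$ be any smooth solution of (\ref{bps}) and (\ref{bc}). We
attach a rational map to it and show that this map determines it.

\paragraph{The frame.}
As in the proof of Theorem~\ref{bound}, $q$ has rank $N$ everywhere. The columns
of $e^{mz}q$ are thus pointwise independent sections $e_1,\dots,e_N$ annihilated
by $\D_{\bar w}$ and $\D_3-\Phi$. On the plane $z=0$, the quotient by their span
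is trivialized by the volume form, and holomorphic extensions on $\C$ split. So
they can be completed to a unimodular holomorphic frame on that plane, which we
extend to all $z$ by solving $(\D_3-\Phi)e_{N+1}=0$. The only freedom is
\begin{equation}
e_{N+1}\to e_{N+1}+\sum_{i=1}^NF_i(w)\,e_i\ ,\qquad F_i\ \text{entire}\ .
\label{freedom}
\end{equation}

\paragraph{The decaying line.}
Let $L_w$ be the space of solutions of $\D_3\chi=\Phi\chi$ on the vertical line
through $w$ that stay bounded as $z\to+\infty$. Suppose that
$\dist(\Phi,\Orb)+|\D\Phi|\le\epsilon$ for $z\ge z_0$, with $\epsilon$ small.
Split $\chi$ along the eigenline of $\Phi$ with eigenvalue near $-Nm$ and its
orthogonal complement. This splitting has covariant derivative $O(\epsilon)$, so
\[
\chi_{\rm heavy}'=-Nm\,\chi_{\rm heavy}+O(\epsilon)|\chi|\ ,\qquad
\chi_{\rm light}'=m\,\chi_{\rm light}+O(\epsilon)|\chi|\ .
\]
The ratio $\zeta=\chi_{\rm light}/\chi_{\rm heavy}$ satisfies
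$\zeta'=(N+1)m\,\zeta+\Pi(\zeta)$, where $\Pi$ is a quadratic polynomial with
coefficients $O(\epsilon)$. The flow toward decreasing $z$ preserves the balls
$|\zeta|\le1$ and $|\zeta|\le C\epsilon$, and contracts them at a rate of at
least $m$. Hence exactly one trajectory stays in $|\zeta|\le1$ for all
$z\ge z_0$. It obeys $|\zeta|\le C\epsilon$, and it is the limit as
$\Lambda\to\infty$ of the trajectories with $\zeta(\Lambda)=0$. The corresponding
$\chi$ decays. Every other solution enters the region
$|\chi_{\rm light}|>|\chi_{\rm heavy}|$, stays there and grows. Thus $L_w$ is a
line.

This line depends holomorphically on $w$. Let $\chi_\Lambda$ be the solution that
equals a unit heavy eigenvector at $z=\Lambda$, chosen smoothly in $w$ locally.
Then $\D_{\bar w}\chi_\Lambda$ is also a solution, and its light component at
$z=\Lambda$ is $O(\epsilon)$. Modulo $\chi_\Lambda$ it is an infinitesimal
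variation of $\zeta$. By the contraction, its size at $z_0$ relative to
$\chi_\Lambda$ is $O(e^{-m(\Lambda-z_0)})$. So the maps
$w\mapsto[\chi_\Lambda]\in\C P^N$, taken in the frame $e$, converge locally
uniformly to $L_w$, while their $\bar w$ derivatives tend to zero. By Weyl's
lemma the limit is holomorphic.

\paragraph{The rational map.}
For large $|w|$ the preceding argument applies on the whole vertical line, with
$\epsilon\to0$. Hence $L_w$ approaches the heavy direction as $|w|\to\infty$,
uniformly in $z$. By (\ref{bc}), the span of $q$ approaches the light directions
uniformly. The two are therefore transverse for large $|w|$, and $L_w$ is spanned
by $\binom{R(w)}{1}$, where $R$ is meromorphic with finitely many poles. The
change (\ref{freedom}) subtracts $F$ from $R$. There is exactly one choice of $F$
for which $R$ equals the sum of its principal parts. Then $R\in\Rat_k$ for a
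unique $k$.

This $R$ is gauge invariant. For the solution of Sec.~\ref{construction} it is
the map we started from, since $H$ is at bounded distance from $K_+$ on $z\ge1$,
and the sections bounded for $K_+$ are the multiples of $\ell$. Different maps
therefore give inequivalent solutions.

\paragraph{Uniqueness.}
Let $H$ and $\hat H$ be two solutions with the same $R$, each written in its
normalized frame $e$, and let $\sigma$ be their distance. For large $|w|$ pass to
the frame $(e_1,\dots,e_N,\ell/P_0)$. For either solution the light block of the
Gram matrix is $e^{2mz}v^2(\one_N+o(1))$, the last vector is asymptotically
orthogonal to the others, and the determinant is one. Both metrics thus approach
$H_{\rm vac}$, and $\sigma\to0$ as $|w|\to\infty$, uniformly in $z$.

The curve $z\mapsto H$ has speed $2|\Phi|$, which is bounded, and likewise for
$\hat H$. So $\sigma\le C(1+|z|)$ on any cylinder $|w|\le r_2$. On this cylinder
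the function
\[
\eta=(2r_2^2-|w|^2)\cosh az
\]
satisfies $\Lop\eta<0$ if $a>0$ is small, and it grows faster than $\sigma^2$.
Since $\Lop\sigma^2\ge0$, the maximum principle gives
$\sigma^2\le\sup_{|w|=r_2}\sigma^2+\epsilon\eta$ for every $\epsilon>0$. Letting
$\epsilon\to0$ and then $r_2\to\infty$, we find $H=\hat H$. The two solutions are
gauge equivalent, and Theorem~\ref{main} is proved. \qed

\subsection{Finite complexes and linear confinement}

A localized configuration has zero total charge and finite energy $E$. Its
magnetic dipole moment is
\[
d=\int b_3\,d^3x=-\int z\rho\,d^3x\ .
\]
If the half-spaces $z<0$ and $z>0$ carry charges $k$ and $-k$, then $d=kL$, where
$L$ is the vertical separation of their centers. The numerical solution of
\cite{CDGKM} prescribes a vortex at the middle of the string. Part (b) below
imposes a condition of the same type.

\begin{theorem}\label{finite}
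(a) Every localized configuration satisfies $E\ge T|d|$.

(b) Suppose that on the plane $z=0$ one has $\Phi\in\Orb$, $(\Phi-m)q=0$ and
$p=0$, and that the flux of $b$ through this plane is $k>0$. Then
$E\ge k(2M+TL)$.

(c) For each integer $k\ge1$ and all large $L$, some configuration as in (b) has
$E\le k(2M+TL)+Ce^{-\delta L}$.
\end{theorem}

\begin{proof}
Integrating (\ref{identity}) over $\mathbb R^3$ gives $E\ge Td$. A rotation by
$\pi$ about the $x^1$ axis reverses $d$, which proves (a).

In case (b), $J_3=0$ on $z=0$. The energy in $z<0$ is therefore
$kM+T\int_{z<0}b_3+g^{-2}\int_{z<0}S$. The reflection $z\to-z$ preserves $\E$ and
$b_3$, so the same formula applies to the mirror image of the upper half. Adding
the two proves (b).

For (c), translate a solution of Theorem~\ref{main} so that its center is at
$z=-z_0$. Cut off its difference from the limiting vortex in the slab
$-2\le z\le-1$, and extend the result to $z>0$ by reflection. This configuration
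is smooth, since near $z=0$ it is a $z$-independent vortex with $A_3=0$. In the
lower half-space $S$ is supported in the slab, where it is
$O(e^{-\delta(z_0+|w|)})$. The formula used in (b) gives the energy estimate.
Finally, $L=2z_0+O(e^{-\delta z_0})$ depends continuously on $z_0$, so it takes
every large value.
\end{proof}

Let $V(L)$ be the infimum of $E$ over \emph{all} localized configurations with
$d=L$. Parts (a) and (c) give, for large $L$,
\[
TL\ \le\ V(L)\ \le\ TL+2M+Ce^{-\delta L}\ .
\]
The confining force is thus exactly $T=4\pi v_2^2$, with no correction in
$\mu/m$. Under the midplane condition (b), the constant term is fixed as well.

\subsection{Orientational zero modes}

The symmetries act on $R$ in a simple way. A flavor transformation
$q\to qU^{-1}$, with $U\in U(N)$, multiplies $(e_1,\dots,e_N)$ by $U^{-1}$ on the
right and $e_{N+1}$ by $\det U$. A translation by $\Delta z$ multiplies them by
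$e^{m\Delta z}$ and $e^{-Nm\Delta z}$. The results are, respectively,
\begin{equation}
R\to(\det U)\,UR\ ,\qquad R\to e^{-(N+1)m\Delta z}R\ .
\label{action}
\end{equation}
Motions of the transverse plane act on the argument $w$. Each orbit of the
rescaling contains exactly one solution with a given $Z$. The constrained minima
of charge $k$ therefore form the space $\Rat_k/\mathbb R_+$, of real dimension
$2k(N+1)-1$.

For a single monopole
\[
R=\frac{\mathbf a}{w-w_0}\ ,\qquad \mathbf a\in\C^N\setminus\{0\}\ .
\]
A rotation about $w_0$ changes only the phase of $\mathbf a$, as a flavor phase
does. So $\rho$ is axially symmetric about $w_0$. By (\ref{action}),
$Z={\rm const}-\log|\mathbf a|/((N+1)m)$. The complete moduli space is
\[
\Rat_1=\mathbb R^3\times S^{2N-1}\ ,
\]
and $\mathbf a$ transforms linearly in the fundamental representation of
$SU(N)_{C+F}$. This is an exact classical form of the transformation law proposed
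in \cite{CDGKM}. It also shows that there are no further moduli. The phase of
$\mathbf a$ is equivalent to a spatial rotation, as observed in \cite{CDGKM}, but
different phases give gauge-inequivalent solutions.

The space $\Rat_k$ is also the framed moduli space of BPS monopoles for
$SU(N+1)\to U(N)$ in the Coulomb phase \cite{Jarvis,Murray}. There, some of its
directions are non-normalizable because of the $1/r$ tail of the fields
\cite{BS}. Here that tail is absent. The translation along $z$ and the phase
rotation are represented by
\[
(\delta A_i,\delta\Phi,\delta q)=(F_{3i},\ \D_3\Phi,\ \D_3q)
\qquad\text{and}\qquad(\D_i\Phi,\ 0,\ i(\Phi-m)q)\ .
\]
By (\ref{bps}) and (\ref{adm}), both are $O(e^{-\delta|x|})$ and hence
normalizable. For a traceless Hermitian flavor generator $X$, use the
compensating gauge parameter $\omega=(qXq^\dag)_0/v^2$:
\[
(\delta A_i,\delta\Phi,\delta q)=\big(\D_i\omega,\ i[\omega,\Phi],\ i(\omega q-qX)\big)\ .
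\]
These expressions vanish in the vacuum. By Sec.~\ref{construction}, they decay
exponentially away from $\Gamma$ and converge exponentially along $\Gamma$ to the
same expressions for the vortex. Their squared norm over $z<\Lambda$ is therefore
${\rm const}\cdot\Lambda+O(1)$. The monopole adds only a finite amount to the
norm of the worldsheet mode.

\subsection{Which vortices can end}

We can now give the exact relation between monopole and vortex moduli. A vortex
is labeled by its moduli matrix $G$, modulo left multiplication by polynomial
matrices with constant nonzero determinant \cite{INOS}. Equivalently, it is
labeled by the space of principal parts
\[
\mathcal C_G=G^{-1}\C[w]^N/\C[w]^N\ ,
\]
which is a $\C[w]$-module of complex dimension $k$.

\begin{theorem}\label{ending}
The solutions of Theorem~\ref{main} that approach the vortex $G$ are those for
which $R$ generates $\mathcal C_G$. They exist if and only if
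${\rm rank}\,G(w)\ge N-1$ for every $w$. In that case they form a dense open
subset of $\mathcal C_G\cong\C^k$.
\end{theorem}

\begin{proof}
Let $G$ be obtained from $R$ by (\ref{defG}). The first $N$ components of
$\gamma^{-1}\ell$ vanish, so $GP$ is divisible by $P_0$, and $R\in\mathcal C_G$.
Since $P_0$ is the lowest common denominator of $R$, the vectors
$R,wR,\dots,w^{k-1}R$ are independent modulo polynomials. Thus $R$ generates
$\mathcal C_G$.

Conversely, a generator $R$ of $\mathcal C_G$ has a lowest common denominator of
degree $k$, so $R\in\Rat_k$. Its limiting vortex has the module generated by $R$,
and is therefore $G$.

By the Smith normal form, $\mathcal C_G\cong\C[w]^N/G\,\C[w]^N$ has a single
generator precisely when $G(w)$ has corank at most one everywhere. Being a
generator is the nonvanishing of the determinant of $R,wR,\dots,w^{k-1}R$, which
is a dense open condition when it can be met.
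\end{proof}

For $k=1$ the theorem gives $G(w_0)\mathbf a=0$. The vortex orientation is the
kernel of $G(w_0)$, so it equals $[\mathbf a]$. The map from the monopole moduli
to the vortex moduli is thus the Hopf fibration $S^{2N-1}\to\C P^{N-1}$. For
$k=2$ and $N\ge2$ there is a selection rule: the coincident vortex
$G=\diag(w^2,1,\dots,1)$ ends on two monopoles, whereas
$G=\diag(w,w,1,\dots,1)$ is not the limit of any of these solutions.

\section{Conclusion}

The monopole-vortex complex of softly broken ${\cal N}=2$ SQCD satisfies
first-order equations once the center of its magnetic charge is held fixed. We
have proved that the constrained minima exist for every rank, charge and value of
the parameters, computed their energy, and identified their moduli with based
rational maps. The $\C P^{N-1}$ of \cite{CDGKM} is the base of the full internal
moduli space $S^{2N-1}$ of one complex. For any charge, the vortex is obtained
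from the monopole data by taking the module generated by $R$.

Our results are classical and refer to this choice of constraint. Other ways of
pinning the monopoles may change the solution at higher orders in $\mu/m$. The
exact solutions are semi-infinite. For a finite complex we have determined the
minimal energy under the midplane condition up to exponentially small terms, but
we have not proved that this infimum is attained. The first-order equations
should provide a starting point for a microscopic derivation of the worldstrip
action and for its quantization, on which the interpretation in terms of a dual
gauge group depends.

\appendix

\section{Estimates for the master equation}

\subsection*{Proof of Lemma \ref{compare}}

Consider a variation $\delta H=Hs$, with $s$ traceless and self-adjoint for $H$.
Then $\delta(H^{-1}\p_wH)=\D_ws$ and $\delta(H^{-1}\p_zH)=\D_3s+[\Phi,s]$, so
\[
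\delta\M=4\p_{\bar w}\D_ws+(\p_z+\kappa)\big(\D_3s+[\Phi,s]\big)-2(qq^\dag Hs)_0\ .
\]
Multiply by $s$ and take the trace. Using $\p_{\bar w}s=\D_{\bar w}s$ and
$\p_zs=\D_3s-[\Phi,s]$, we find
\begin{equation}
\Tr s\,\delta\M=\tfrac12\Lop\Tr s^2-|\D_is|^2-|[\Phi,s]|^2-2|sq|^2\ ,
\label{weitz}
\end{equation}
where the norms are taken with $H$. Apply this along $H_t=Ke^{ts}$, with
$s=\log(K^{-1}H)$, and integrate over $t$:
\[
\tfrac12\Lop\sigma^2=\Tr s\big(\M(H)-\M(K)\big)
+\int_0^1\big(|\D_is|^2+|[\Phi,s]|^2+2|sq|^2\big)_{H_t}\,dt\ .
\]
This proves the last assertion of the lemma. For the other two, use
\[
\tfrac12\Lop\sigma^2=\sigma\Lop\sigma+|\nabla\sigma|^2\ ,\quad
|\D_is|^2\ge|\nabla\sigma|^2\ ,\quad
|\Tr s\M(K)|\le\sigma|\M(K)|\ ,\quad
|sq|^2_{H_t}\ge e^{-\sigma}|sq|^2_K\ .
\]
If $q^\dag Kq=v^2\one_N$, choose a $K$-orthonormal frame with
$q=v\binom{\one_N}{0}$. In block form, tracelessness gives
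\[
\sigma^2=|s_{11}|^2+2|s_{12}|^2+(\Tr s_{11})^2
\le(N+1)\big(|s_{11}|^2+|s_{12}|^2\big)=\frac{N+1}{v^2}\,|sq|_K^2\ .
\]
Since $v^2=(N+1)\kappa m$, the stated inequality follows. \qed

\subsection*{Proof of Lemma \ref{dirichlet}}

\paragraph{Derivative bounds.}
Eq.~(\ref{master}) can be written as
\begin{equation}
\Delta H=4\p_{\bar w}H\,H^{-1}\p_wH+\p_zH\,H^{-1}\p_zH
-\kappa\p_zH+2H(qq^\dag H)_0\ .
\label{quad}
\end{equation}
The two terms quadratic in derivatives are positive semidefinite matrices.
Suppose that $H^{\pm1}$ and $q$ are bounded along a sequence of solutions, but
that the gradient bound fails. Rescale by $|\nabla H|$ around a maximum point of
$|\nabla H|$. For the interior bound, use instead a maximum of $|\nabla H|$ times
the distance to the boundary. The rescaled solutions have locally bounded
gradient and Laplacian. By the $W^{2,p}$ estimates \cite{GT}, a subsequence
converges in $C^1_{\rm loc}$ to a bounded, nonconstant, positive $H$ with
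$\det H=1$. The limit is defined on $\mathbb R^3$, or on a half-space with a
constant boundary value $H_*$. The last two terms of (\ref{quad}) scale away, so
$\xi^\dag H\xi$ is subharmonic for every constant vector $\xi$.

On a half-space, the maximum principle for bounded functions gives $H\le H_*$. On
$\mathbb R^3$, the averages of a bounded subharmonic function over large balls
tend to its supremum. Hence the averages of $H$ tend to a matrix $H_*\ge H$. The
averages of $\Tr(H_*-H)\ge0$ tend to zero, so $H_*$ is a limit of values of $H$,
and $\det H_*=1$. In both cases $H\le H_*$ and $\det H=\det H_*$. This forces
$H=H_*$, a contradiction.

The gradient is therefore bounded in the interior, and up to the boundary when
the boundary values are bounded in $C^2$. The $W^{2,p}$ and Schauder estimates,
applied to (\ref{quad}), then bound the higher derivatives.

\paragraph{Existence.}
Extend the boundary values to a smooth unimodular metric $K$ on the ball. For
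$0\le t\le1$, multiply the squark term of (\ref{master}) by $t$, and impose the
matrix power $K^t$ on the boundary. At $t=0$, $H=\one$ is a solution. At any
solution, the linearized Dirichlet problem has principal part $\Delta$, so it is
Fredholm of index zero. It is injective by (\ref{weitz}) and the maximum
principle. The implicit function theorem, applied to the traceless Hermitian
matrix $H^{1/2}\M(H)H^{-1/2}$ in H\"older spaces, shows that the set of solvable
$t$ is open.

By Lemma~\ref{compare}, the distance from $H$ to $K^t$ obeys $\Lop\sigma\ge-C$
uniformly in $t$, and it vanishes on the boundary. It is therefore bounded. The
derivative bounds now show that the set of solvable $t$ is closed, so it contains
$t=1$. \qed

\section{The vortex solution}

Here we prove Lemma~\ref{vortex}. For $H=H_G$, Eq.~(\ref{master}) reduces to
\begin{equation}
4\p_{\bar w}(h^{-1}\p_wh)=2GG^\dag h-\frac{2v^2}{N+1}\,(\Tr u+1)\,\one_N\ .
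\label{vorteq}
\end{equation}
This is (\ref{master}) for the $z$-independent matrix $\diag(h,1/\det h)$, with
$q$ replaced by $q_0$ and the constant term $2\kappa\Phi_0$ added. The proofs in
Appendix A apply to such block-diagonal matrices on a disc. The constant term
cancels in the comparison of two metrics, and in the continuity argument it is
multiplied by $t$. We can thus solve (\ref{vorteq}) on every large disc, with
$u=\one_N$ on the boundary. It remains to find bounds that do not depend on the
disc.

For any nonvanishing holomorphic section $\chi$, the Cauchy--Schwarz inequality
gives
\begin{equation}
\Delta\log(\chi^\dag h\chi)\ge
\frac{\chi^\dag h\,[4\p_{\bar w}(h^{-1}\p_wh)]\,\chi}{\chi^\dag h\chi}\ .
\label{CS}
\end{equation}
Suppose that the largest eigenvalue of $u$ has an interior maximum $\lambda>1$,
with eigenvector $\xi$. Take $\chi=G\xi$. At that point the left side of
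(\ref{CS}) is nonpositive, while the right side is
\[
2v^2\Big(\lambda-\frac{\Tr u+1}{N+1}\Big)\ge\frac{2v^2(\lambda-1)}{N+1}>0\ .
\]
This is impossible, so $0\le u\le\one_N$. It follows that
$\Tr u-N\le\det u-1$. Taking the trace of (\ref{vorteq}), we find that
$f=\log\det u$ satisfies
\[
\Delta f=2\kappa m(\Tr u-N)+4\pi\sum_j\delta_{w_j}
\le2\kappa m(e^f-1)+4\pi\sum_j\delta_{w_j}\ ,
\]
where the $w_j$ are the zeros of $\det G$, counted with multiplicity.

By Taubes' theorem \cite{JT}, the corresponding equality has a solution
$f_T\le0$ on the plane that tends to zero exponentially. The difference $f-f_T$
is smooth and is nonnegative on the boundary. It satisfies
$\Delta(f-f_T)\le c(x)(f-f_T)$ with $c\ge0$. Hence $f\ge f_T$, and so
\begin{equation}
e^{f_T}\,\one_N\le u\le\one_N\ .
\label{squeeze}
\end{equation}
This bounds $\det h=v^{2N}\det u/|\det G|^2$ from below on compact sets. It also
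bounds $h$ from above on any fixed circle surrounding the $w_j$. For constant
$\chi$, (\ref{CS}) gives $\Delta\log(\chi^\dag h\chi)\ge-C$, so $h$ is bounded
inside that circle too. Thus $h^{\pm1}$ are locally bounded, and a subsequence of
the solutions converges to a solution on the plane that obeys (\ref{squeeze}).

For large $|w|$, in the frame given by the columns of $G$, the metric is $v^2u$
and its equation has constant coefficients. The interior estimates and
interpolation then show that all derivatives of $u-\one_N$ decay exponentially.
Finally,
\[
\int b_3\,d^2x=-\frac1{4\pi}\int\Delta\log\det h\,d^2x=k\ ,
\]
because $\log\det h=\log\det u-\log|\det G|^2+{\rm const}$. \qed

\end{document}
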